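\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand\npf{\mbox{ }\hfill$\Box$\vskip6pt}
\newcommand\pf{\noindent{\bf Proof}\, }

\title{The minimum degree threshold for tiling oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every acyclic oriented graph $H$ we determine the minimum degree of an $n$-vertex graph
that forces an $H$-factor, or an almost $H$-factor, in each of its orientations.
The two thresholds are $(1-1/\chi^*(H))n+O(n^{1-c})$ and $(1-1/\sigma(H))n$, where $c>0$
and the rational numbers $\chi^*(H)$ and $\sigma(H)$ are computed from tournaments of bounded order.
A polynomial error term cannot be avoided in general. For the transitive tournament $TT_k$,
however, and for every $k$, we obtain the factor threshold up to an additive constant.
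These are oriented analogs of the theorems of Koml\'os, of Shokoufandeh and Zhao, and of K\"uhn and Osthus.
\end{abstract}

\section{Introduction}
An {\em oriented graph} is a finite simple graph in which every edge has been given one direction.
The words adjacent, neighbor, clique and degree refer to the underlying graph, and $\delta(G)$ is the
minimum degree of $G$. An {\em $H$-tiling} of $G$ is a collection of vertex-disjoint copies of $H$ in $G$,
not necessarily induced. It is an {\em $H$-factor} if it covers all $n$ vertices of $G$,
and an {\em almost $H$-factor} if it misses $o(n)$ of them.
For undirected graphs, the degree conditions that force such tilings are well understood.
Cliques were settled by Hajnal and Szemer\'edi \cite{HaSz}, and their bound was extended to all $H$
in \cite{AlYu,KoSaSz}. Koml\'os \cite{Ko} showed that almost factors are governed by the critical chromatic
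number of $H$, and Shokoufandeh and Zhao \cite{ShZh} reduced the number of missed vertices to a constant.
Finally, K\"uhn and Osthus \cite{KuOs} found the factor threshold of every $H$ up to an additive constant.

Yuster \cite{Yu} began the study of the same problem for oriented graphs. Here $H$ has to be acyclic,
since $G$ may be a transitive tournament. Write $TT_k$ for the transitive tournament of order $k$, and $TT(j,k)$
for its blow-up with classes of size $j$. Let $f(k)$ be the least order at which all tournaments contain $TT_k$.
Then $f(k)\le 2f(k-1)$, $f(k)=2^{k-1}$ for $k\le 4$, and $f(k)\ge 2^{(1/2+o(1))k}$ \cite{ErMo}.
Caro \cite{Ca} proved that, for some $g(k)<4^k$, all tournaments of order $g(k)$ have a $TT_k$-factor.
Yuster showed that $\delta(G)\ge(1-2^{-k-\log k})n$ forces an almost $TT(j,k)$-factor when $k\ge4$, and he found the
sharp constants $1/2$ and $5/6$ for $k=2,3$. He asked for the sharp constant for larger $k$, and more generally
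for every acyclic $H$, pointing out that even bipartite $H$ were open. He also conjectured that the
factor and almost factor thresholds of $TT_k$ differ when $k\ge4$.

DeBiasio, Lo, Molla and Treglown \cite{DLMT} proved that both thresholds of $TT_4$ are $(11/12+o(1))n$,
and they extended Yuster's general bound to factors. They also placed the almost factor constant of $TT_k$ between
$1-1/(w-1)$ and $1-1/w$, where $w$ is the least order at which all tournaments have a fractional $TT_k$-factor.
To our knowledge neither threshold has been determined for $k\ge5$ or for general $H$.
(Semidegree conditions, and digraphs with double edges, lead to different problems; see \cite{BaLoMo,MoTr}.)

We determine both thresholds for every $H$, in terms of three parameters. From now on $H$ is an acyclic oriented graph with $h$ vertices
and at least one edge. A {\em homomorphism} $\phi:H\to R$ sends edges to edges and preserves their directions.
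Its {\em load} is the vector $(|\phi^{-1}(u)|)_{u\in V(R)}$. The {\em cone} of $R$ consists of the nonnegative
combinations of loads, and the {\em lattice} of $R$ consists of their integer combinations.
A blow-up of $R$ has an $H$-factor precisely when its vector of class sizes is a sum of loads.
For real $\rho\ge1$, a {\em $\rho$-bottle vector} has $\lceil\rho\rceil$ coordinates, one equal to
$\rho-\lceil\rho\rceil+1$ and the others equal to $1$. Let $e_u$ be the unit vector at $u$.
\begin{itemize}
\item $\sigma(H)$ is the least $\rho\ge1$ such that the cone of every tournament of order $\lceil\rho\rceil$
contains all $\rho$-bottle vectors.
\item $\lambda(H)$ is the largest order of a tournament whose lattice misses some vector $e_u-e_v$.
If there is no such tournament then $\lambda(H)=1$.
\item $\kappa(H)$ is the largest $r$ for which one can join a new vertex $v$ to $r-1$ vertices of a tournament
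of order $r$ so that no homomorphism from $H$ to the resulting oriented graph has load $1$ at $v$.
\end{itemize}
Put $\chi^*(H)=\max\{\sigma(H),\lambda(H),\kappa(H)\}$. All three parameters are less than $4^h$
(Lemma \ref{l21}), so each is found by a finite computation. If directions are ignored, $\sigma(H)$ becomes the
critical chromatic number. Our first result is the analog of the theorems of Koml\'os and of Shokoufandeh and Zhao.

\begin{theo}\label{t1}
There is $c=c(H)>0$ such that every oriented graph $G$ of order $n$ with $\delta(G)\ge(1-1/\sigma(H))n$
has an $H$-tiling that misses $O(n^{1-c})$ vertices. If $H=TT_k$, it has one that misses $O(1)$ vertices.
No constant smaller than $1-1/\sigma(H)$ guarantees an almost $H$-factor.
\end{theo}

For large $n$ divisible by $h$, let $\delta(H,n)$ be the least integer $d$ such that every oriented graph of order $n$
and minimum degree at least $d$ has an $H$-factor. The next two theorems are the analogs of the K\"uhn--Osthus theorem.

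\begin{theo}\label{t2}
There is $c=c(H)>0$ such that
$$
\left(1-\frac1{\chi^*(H)}\right)n-2\;<\;\delta(H,n)\;\le\;\left(1-\frac1{\chi^*(H)}\right)n+O(n^{1-c}).
$$
\end{theo}

\begin{theo}\label{t3}
For every $k\ge2$ we have $\delta(TT_k,n)=(1-1/\chi^*(TT_k))n+O(1)$.
\end{theo}

Theorem \ref{t3} is new already for $k=4$, where together with \cite{DLMT} it gives $\delta(TT_4,n)=11n/12+O(1)$.
We do not evaluate $\chi^*(TT_k)$ for $k\ge5$, but for some natural families the parameters can be found by hand.

\begin{prop}\label{p4}
{\rm (i)} Suppose that $H$ has no isolated vertices and consists of $a$ sources and $b$ sinks. Then
$\sigma(H)=h/\min\{a,b\}$. If $H$ is also connected and $h\ge3$, then $\chi^*(H)=\max\{3,\sigma(H)\}$.

\noindent
{\rm (ii)} Let $j\ge2$. For $k=2,3,4$ the values of $\sigma(TT(j,k))$ are $2,6,12$, and the values of
$\chi^*(TT(j,k))$ are $3,7,15$.
\end{prop}

Thus the gap that Yuster expected for $TT_4$ does occur for its blow-ups, whose two constants are $11/12$ and $14/15$.
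Blow-ups also show that, in contrast with undirected graphs, the error term of Theorem \ref{t2} can really be polynomial.

\begin{prop}\label{p5}
For $j\ge3$ we have $\delta(TT(j,2),n)\ge 2n/3+\Omega(\sqrt n)$.
\end{prop}

The parameters $\sigma,\lambda,\kappa$ measure the familiar space, divisibility and covering barriers
\cite{KeMy,HaZaZh,FrTr}. Lang \cite{La} showed in great generality that, up to $o(n)$, a tiling threshold is the maximum of
three thresholds of this kind. Those are still defined through arbitrarily large host graphs. What is new here is the
reduction to bounded tournaments, and the size of the error terms.
Several of our tools are borrowed. Linear programming duality is used as in \cite{HlHuPi,DLMT}, and the
decomposition into sparse sets as in \cite{KoSaSz,ShZh,KuOs}. Random samples of bounded size play a central role in \cite{La}.
We also use absorbers \cite{RoRuSz}, built from linking sets \cite{LoMa} and lattices \cite{Ha}.

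Section 2 collects the tools. In Section 3 we find the tilings of Theorem \ref{t1}.
Section 4 contains all the lower bounds and the proofs of Propositions \ref{p4} and \ref{p5}.
Theorems \ref{t2} and \ref{t3} are completed in Section 5, and Section 6 lists some remarks and open problems.

\section{Lemmas and tools}
We write $\sigma,\lambda,\kappa,\chi^*$ for the parameters of $H$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$
depend only on $H$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and $H$.
The number of edges spanned by $X$ is $e(X)$. We count every vertex among its own non-neighbors.
Thus $\delta(G)\ge n-D$ says that each vertex has at most $D$ non-neighbors, and then any $j$ vertices
have at least $n-jD$ common neighbors.

Call $\rho\ge1$ {\em admissible} if the cone of every tournament of order $\lceil\rho\rceil$ contains all $\rho$-bottle vectors.

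\begin{lemma}\label{l21}
The admissible numbers form an interval $[\sigma,\infty)$, where $\sigma$ is rational and $1<\sigma<4^h$.
Also, $\lambda,\kappa<4^h$.
\end{lemma}
\pf
Since $H$ is a spanning subgraph of $TT_h$, the number $g(h)$ is admissible. Since $H$ has an edge, $1$ is not.
Let $\rho$ be admissible, let $\rho'>\rho$, and let ${\bf b}$ be a $\rho'$-bottle vector on a tournament $R$.
Then $(\rho/\rho'){\bf b}$ lies in the polytope $\{{\bf x}\in[0,1]^{V(R)}:\sum x_u=\rho\}$.
The vertices of this polytope are $\rho$-bottle vectors on subtournaments, so they lie in the cone of $R$.
Hence $\rho'$ is admissible. For an integer $r\ge1$ and $0\le y\le1$, the number $r+y$ is admissible if and only if
$(1,\ldots,1,y)$ lies in the cone of every tournament on $\{1,\ldots,r+1\}$. These are finitely many rational
polyhedral cones, so the least admissible number exists and is rational.

Let $u,v$ be vertices of a tournament of order at least $2^h+2$. Some $2^{h-2}\ge f(h-1)$ other vertices all relate
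to $u$ in the same way and to $v$ in the same way. They contain a $TT_{h-1}$, which forms a $TT_h$ with each of $u,v$.
So $e_u-e_v$ is in the lattice. Similarly, a vertex adjacent to $2^{h-1}$ vertices of a tournament lies in a $TT_h$,
which bounds $\kappa$. \npf

We use the following form of a theorem of Erd\H{o}s \cite{Er}.

\begin{lemma}\label{l22}
Fix $a,b\ge1$ and let $n$ be large. Let ${\cal F}$ be a family of $dn^a$ ordered $a$-tuples of distinct elements of an $n$-set,
where $d^{\,b^a}\ge n^{-1/2}$. Then there are at least $\frac12d^{\,b^a}n^{ab}$ ways to choose sequences
$X_1,\ldots,X_a$, each of $b$ distinct elements, with $X_1\times\cdots\times X_a\subseteq{\cal F}$.
\end{lemma}
\pf
If repeated elements are allowed, then $a$ applications of Jensen's inequality give at least $d^{\,b^a}n^{ab}$ choices.
At most $(ab)^2n^{ab-1}$ of them have a repetition. \npf

When the tuples are copies of a fixed graph in $G$, we first keep only those with the most frequent orientation.
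This costs a constant factor, and the sets $X_i$ then form a blow-up of one oriented graph.

Put $p=\lceil\sigma\rceil$ and $\theta=\sigma-p+1$, so that $p\ge2$ and $0<\theta\le1$. Fix an integer $N\ge1$ such that
$N{\bf b}$ is a sum of loads for every $\sigma$-bottle vector ${\bf b}$ on every tournament of order $p$.
A {\em block} is a blow-up of a tournament of order $p$ with $p-1$ {\em large} classes of size $N$ and one
{\em small} class of size $\theta N$. Every block has $\sigma N$ vertices and has an $H$-factor.

When $H=TT_k$ we allow a little more. Between one pair of classes, a block may have only a matching that saturates the
smaller class and is directed as in the tournament. There is still an $H$-factor. Indeed, each tile of the full blow-up
has at most one vertex in each class. So we can permute the vertices within the two classes until every tile that meets both of them
uses a matching edge.

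Two disjoint sets of equal size form a {\em thick pair} if all pairs between them are adjacent, or if $H=TT_k$
and there is a perfect matching between them.

\begin{lemma}\label{l23}
There is $N_1\ge N$ with the following property. Let $X_1,\ldots,X_p$ be disjoint sets of $N_1$ vertices.
Suppose that $(X_1,X_2)$ is a thick pair, and that $X_i$ is completely joined to $X_j$ for all other $i<j$.
Then there is a block with one class in each $X_i$, whose small class lies in any prescribed $X_i$.
\end{lemma}
\pf
Color pairs by their direction, and apply the bipartite Ramsey theorem to each pair of sets in turn.
If $X_1,X_2$ are joined only by a matching, first keep the matching edges of the more frequent direction, and treat each of them
as a single vertex. The pairs that involve such a vertex then have four possible colors. Finally, trim the classes to the required sizes. \npf

The next lemma is a fractional stability version of Koml\'os's theorem.

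\begin{lemma}\label{l24}
Let $\rho=\sigma-q>1$, where $q$ is an integer. Let $l=\lceil\rho\rceil$, $0<\mu\le1/l$ and $0<\beta\le\theta\mu/(2l)$.
Let $R$ be a graph on $\rho m$ vertices. Suppose that every vertex has at most $(1+\beta)m$ non-neighbors, and that every set
of at least $(1-\mu)m$ vertices spans an edge. Then the all-ones vector on $V(R)$ is a nonnegative combination of
$\rho$-bottle vectors supported on cliques of $R$.
\end{lemma}
\pf
Otherwise, Farkas' lemma gives $w:V(R)\to\mathbb R$ with $\sum_vw(v)<0$, such that ${\bf b}\cdot w\ge0$ for every
such bottle vector ${\bf b}$. List the vertices in nondecreasing order of $w$, and let $I_x$ consist of the first $x$ of them.
We construct a random ${\bf b}$ whose expected mass on $I_x$ is at least $x/m$ for every $x$. Its total mass is exactly $\rho$,
so summation by parts gives $\mathbb E({\bf b}\cdot w)\le\sum_vw(v)/m<0$, a contradiction.

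Put $D=(1+\beta)m$, and note that $(l-1)D<\rho m$. In each clique $u_1,\ldots,u_l$ below, $u_l$ has mass $\theta$ and the other vertices have mass $1$.
We say that $u_i$ is chosen {\em greedily} if it is the first common neighbor of $u_1,\ldots,u_{i-1}$.
In that case $u_i\in I_x$ whenever $x>(i-1)D$. Let $Q_0$ be the clique in which all choices are greedy.
For $1\le j<l$, define $Q_j$ as follows. Choose $u_1,\ldots,u_{j-1}$ greedily. Among the first
$\lceil(j-\mu/2)m\rceil$ vertices they have at least $(j-\mu/2)m-(j-1)D\ge(1-\mu)m$ common neighbors.
Let $u_ju_{j+1}$ be an edge among these, and continue greedily. We pick each of $Q_1,\ldots,Q_{l-1}$ with probability $\mu/2$,
and $Q_0$ with the remaining probability.

Given $x$, let $(i-1)D<x\le iD$. If $i=l$, then all the cliques lie in $I_x$ and the mass is $\rho\ge x/m$.
If $i<l$, then every clique other than $Q_i$ has mass at least $i$ on $I_x$. When $x<(i-\mu/2)m$, the clique $Q_i$ has mass at least $i-1$,
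so the expected mass is at least $i-\mu/2>x/m$. Otherwise $Q_i$ has mass at least $i+\theta$, and the expected mass is at least
$i+\theta\mu/2\ge i(1+\beta)\ge x/m$. \npf

Let $0\le q\le\lfloor\sigma\rfloor$ and $\rho=\sigma-q$, and suppose that the vertices of $G$ are divided into {\em parts}
$A_1,\ldots,A_q,B$. A {\em cross pair} consists of two vertices from different parts. A set is {\em balanced} if, for some integer $z$,
it has $zN$ vertices in each $A_i$ and $\rho zN$ vertices in $B$. A block is {\em standard} if it has one large class in each $A_i$
and its other $p-q$ classes in $B$. Standard blocks are balanced. If $\rho=0$, then $\theta=1$ and they have no class in $B$.

\begin{lemma}\label{l25}
Let $\alpha\ll\xi\ll1$ and $\beta\ll\mu\ll1$, and let $n=\sigma m$ be large in terms of these constants.
Let $G$ be an oriented graph of order $n$ whose vertex set is balanced with respect to $A_1,\ldots,A_q,B$. Suppose that
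\begin{itemize}
\item[{\rm (i)}] at most $\alpha n^2$ cross pairs are non-adjacent;
\item[{\rm (ii)}] every vertex of $B$ has at most $(1+\beta)m$ non-neighbors in $B$;
\item[{\rm (iii)}] every subset of $B$ with at least $(1-\mu)m$ vertices spans at least $\mu n^2$ edges.
\end{itemize}
Then disjoint standard blocks cover all but at most $\xi n$ vertices of $G$.
\end{lemma}
\pf
Choose a multiple $M$ of $N$ with $\alpha\ll1/M\ll\xi$. A {\em core} is a complete $(p-q)$-partite subgraph of the underlying graph of $G[B]$,
with one class of size $\theta M$ and the others of size $M$. If $\rho=0$, a core is the empty set.
We first find $(1-\xi/4)m/M$ disjoint cores. For $\rho\le1$ a core is just a set of $\rho M$ vertices, so assume that $\rho>1$.

Take $\nu\ll d\ll\beta,1/M$ and apply the degree form of the regularity lemma \cite{KoSi} to the underlying graph of $G[B]$.
We obtain $L$ clusters of a common size $n_1$ that cover all but $\nu|B|$ vertices. After deleting at most $(d+\nu)|B|$ edges at each vertex,
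the clusters are independent and every pair of them is either empty or $\nu$-regular with density at least $d$.
Let $R$ be the graph of the nonempty pairs. By (ii), each vertex of $R$ has at most $(1+2\beta)L/\rho$ non-neighbors.
An independent set of $R$ of size at least $(1-\mu/2)L/\rho$ would give at least $(1-\mu)m$ vertices that span at most $2dn^2$ edges,
contrary to (iii). So Lemma \ref{l24} writes the all-ones vector on $V(R)$ as $\sum y_{\bf b}{\bf b}$.
For each ${\bf b}$, remove $\lfloor(1-\xi/8)y_{\bf b}n_1/M\rfloor$ cores that take $Mb_u$ vertices from cluster $u$.
Every cluster keeps at least $\xi n_1/8$ vertices throughout, so the embedding lemma \cite{KoSi} always provides the next core.
As $\sum y_{\bf b}=L/\rho$ and the number of vectors ${\bf b}$ is bounded, this gives enough cores.

Next, give each core a random $M$-subset of every $A_i$, all these subsets being disjoint. A given cross pair falls within one of the
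resulting groups with probability at most $M/m$. Hence, for some choice, the groups that contain a non-adjacent cross pair cover at most
$\alpha\sigma^2M^2n\le\xi n/4$ vertices. Every other group contains a spanning complete $p$-partite graph. Using Lemma \ref{l23}, remove standard blocks from it
until its smallest class has fewer than $N_1$ vertices. The fraction of the group that remains is at most $N_1/(\theta M)\le\xi/4$. \npf

\section{Proof of Theorem \ref{t1}}
Put $c_0=1/(2N_1)$. We prove the following statement, which will also be needed in Section 5.

\begin{theo}\label{t31}
There is a constant $s=s(H)$ such that the following holds for large $n$. Let $t=0$ if $H=TT_k$, and let $t=n^{1-c_0}$ otherwise.
Every oriented graph $G$ of order $n$ with $\delta(G)\ge(1-1/\sigma)n+t$ has an $H$-tiling that misses at most $s$ vertices.
\end{theo}

For $H=TT_k$ this is the tiling promised in Theorem \ref{t1}. For other $H$, add $\lceil2\sigma n^{1-c_0}\rceil$ new vertices adjacent to everything,
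apply Theorem \ref{t31}, and drop the tiles that contain new vertices. The last assertion of Theorem \ref{t1} is proved in Section 4.

\medskip\pf
Put $m=n/\sigma$. Every vertex has at most $m-t$ non-neighbors. We first separate the sparse parts of $G$, then correct their sizes,
and finally show that a largest family of standard blocks misses boundedly many vertices.

\medskip\noindent{\bf Step 1: the partition.}
Fix $\epsilon_0\ll\epsilon_1\ll\cdots\ll\epsilon_{p+1}\ll1$. Let $q\le\lfloor\sigma\rfloor$ be largest such that there are disjoint sets $S_1,\ldots,S_q$
of size $\lfloor m\rfloor$, each spanning at most $\epsilon_qn^2$ edges. Put $\rho=\sigma-q$, $\epsilon=\epsilon_q^{1/3}$ and
$\eta=\epsilon_{q+1}/3$, and choose
$$
\epsilon\ll\xi\ll\gamma\ll\mu\ll\eta .
$$
A vertex with $d$ neighbors in $S_i$ has at most $d+1$ non-neighbors outside $S_i$. Hence at most $3\epsilon^3n^2$ non-adjacent pairs
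have exactly one end in $S_i$. Let $A_i$ be the set of all vertices with at most $\mu n$ neighbors in $S_i$. These sets are disjoint.
We have $|S_i\setminus A_i|\le2\epsilon^3n/\mu$. Each vertex of $A_i\setminus S_i$ has at least $m/2$ non-neighbors in $S_i$, so
$|A_i\setminus S_i|\le6\sigma\epsilon^3n$. Thus $A_i$ and $S_i$ differ in at most $\epsilon^2n$ vertices. Let $B$ consist of the remaining vertices. Then:
\begin{itemize}
\item[(P1)] $|A_i|=m+O(\epsilon^2n)$ and $|B|=\rho m+O(\epsilon^2n)$, and only $O(\epsilon^2n^2)$ cross pairs are non-adjacent.
\item[(P2)] A vertex of $A_i$ has at most $2\mu n$ neighbors in $A_i$ and at most $2\mu n$ non-neighbors outside $A_i$.
A vertex of $B$ has at least $\mu n/2$ neighbors in each $A_i$.
\item[(P3)] Every subset of $B$ with at least $(1-\eta)m$ vertices spans at least $\eta n^2$ edges.
\end{itemize}
Only (P3) needs a comment. It is vacuous if $\rho<1$. If $\rho\ge1$, then by deleting some vertices from a counterexample and adding at most $2\eta n$ others,
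we would get a set of size $\lfloor m\rfloor$ that avoids all $S_i$ and spans at most $3\eta n^2$ edges. This contradicts the choice of $q$.

\medskip\noindent{\bf Step 2: balancing.}
We now remove some non-standard blocks. Let $x_i=|A_i|-|V|/\sigma$, where $A_i$ and the vertex set $V$ are updated after each removal.
Initially $x_i=O(\epsilon^2n)$, and only $O(\epsilon^2n)$ vertices will be removed in all.

First, for each $i$ with $x_i>0$, reserve $\lfloor x_i/(\theta N)\rfloor$ disjoint thick pairs inside $A_i$, with $N_1$ vertices on each side.
To see that this is possible, note that $G[A_i]$ has minimum degree at least $|A_i|-(m-t)=x_i+t$.
The pairs occupy $O(x_i)$ vertices, which by (P2) meet $O(\mu nx_i)$ edges of $G[A_i]$.
So at any time the unreserved vertices of $A_i$ span at least $|A_i|(x_i+t)/4$ edges.
For $H=TT_k$ we can therefore select the matching edges one at a time. For other $H$ there are $\Omega(n^{2-c_0})$ edges available,
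and the K\H{o}v\'ari--S\'os--Tur\'an theorem gives the next $K_{N_1,N_1}$.

Call a vertex {\em free} if it is neither reserved nor removed, and has at most $\epsilon n$ non-neighbors outside its own part.
By (P1), all but $O(\epsilon n)$ vertices are free at any time.

Suppose first that $\rho>0$. Take a reserved pair in $A_i$. By (P2), all but $O(\mu n)$ vertices outside $A_i$ are adjacent to the whole pair.
Among these, build a clique by choosing $p-q-1$ free vertices of $B$, followed by a free vertex in each $A_j$ with $j\ne i$.
Each step offers at least $m/2$ choices. Lemmas \ref{l22} and \ref{l23} now give a block with a large class in every $A_j$,
including $A_i$, with its small class in $A_i$, and with its other classes in $B$. Removing it lowers $x_i$ by $\theta N$ and leaves the other $x_j$ unchanged.
We do this for all the reserved pairs. Afterwards, as long as some $x_i\le-N$, we proceed as follows.
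\begin{itemize}
\item If $\theta<1$, build a clique from $p-q$ free vertices of $B$ and one free vertex of each $A_j$. Each step offers at least $\theta m/2$ choices.
By Lemma \ref{l22} there is a block with its small class in $A_i$, a large class in every other $A_j$, and the rest in $B$.
Removing it raises $x_i$ by $(1-\theta)N$.
\item If $\theta=1$, then $\rho$ is a positive integer. Build a clique from $\rho-1$ free vertices of $B$ and one free vertex of each $A_j$ with $j\ne i$.
It has at least $m-O(\epsilon n)$ free common neighbors in $B$, and by (P3) they span at least $\eta n^2$ edges.
Adding such an edge gives $\Omega(\eta n^p)$ cliques of order $p$. By Lemma \ref{l22} there is a block with no class in $A_i$,
one class in every other $A_j$, and the rest in $B$. Removing it raises $x_i$ by $N$.
\end{itemize}
In both cases the other $x_j$ do not change.

Now suppose that $\rho=0$. Then $\theta=1$ and $\sum_jx_j=-|B|\le0$. As long as an unused reserved pair remains in some $A_i$, we have $x_i\ge N$,
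so some $x_j$ is negative. As above, the pair extends to a block with two classes in $A_i$, none in $A_j$, and one in each of the other sets $A_l$.
Removing it lowers $x_i$ by $N$ and raises $x_j$ by $N$. When the pairs are exhausted, all $x_i$ are less than $N$.
We then move the vertices of $B$, one at a time, to parts with negative $x_j$.

Whatever the value of $\rho$, we now have $x_i=O(1)$ for all $i$. After discarding $O(1)$ vertices we are left with an oriented graph $G^*$ whose
vertex set is balanced. From here on $A_i$ and $B$ denote its parts. Properties (P1) and (P3) still hold, and (P2) yields:
\begin{itemize}
\item[(P2$'$)] Every vertex has at least $\mu n/3$ neighbors in each $A_i$ other than its own part.
Every vertex outside $B$ has at most $2\mu n$ non-neighbors in $B$.
\end{itemize}

\medskip\noindent{\bf Step 3: a largest family of standard blocks.}
Let ${\cal M}$ be a largest family of disjoint standard blocks in $G^*$. Lemma \ref{l25} applies to $G^*$ with $\alpha=\epsilon$ and $\beta=\sqrt\gamma$,
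so ${\cal M}$ covers at least $(1-2\xi)n$ vertices. Fix an integer $z$ with $1/z\ll\epsilon$, and put $m'=zN$ and $n'=\sigma m'$.
These numbers do not depend on $n$. Since every block has an $H$-factor, the next claim completes the proof.

\medskip\noindent{\bf Claim:}\, ${\cal M}$ misses fewer than $\lceil\gamma z\rceil\sigma N$ vertices of $G^*$.

\medskip\pf
Suppose not. The missed vertices form a balanced set, so they contain a balanced set $U$ of exactly this size.
Choose $z$ blocks of ${\cal M}$ uniformly and independently, and let $W$ be their union. We shall show that standard blocks inside $U\cup W$
can cover all but fewer than $|U|$ of its vertices. This contradicts the maximality of ${\cal M}$.

With positive probability the chosen blocks are distinct, so that $|W|=n'$, and the following two properties hold.
\begin{itemize}
\item[(W1)] Let $v\in U\cup W$, and let $Y$ be the set of non-neighbors of $v$ in one of the parts. Then
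$$
\frac{|Y\cap W|}{n'}=\frac{|Y|}{n}+O(\xi),\qquad \frac{e(Y\cap W)}{n'^2}=\frac{e(Y)}{n^2}+O(\xi).
$$
\item[(W2)] Only $O(\epsilon^2n'^2)$ cross pairs inside $W$ are non-adjacent.
\end{itemize}
Indeed, the expectations in (W1) are as stated because ${\cal M}$ covers all but $2\xi n$ vertices. For $v\in W$, we condition on the block that contains $v$.
Changing one block changes either left-hand side by $O(1/z)$. By McDiarmid's inequality \cite{Mc}, each of the $O(z)$ estimates fails with probability
$e^{-\Omega(\xi^2z)}$. Property (W2) holds with probability at least $1/2$, by (P1) and Markov's inequality. Fix such a set $W$.

We first cover almost all of $U$ by standard blocks that have one class in $U$ and the others in $W$. These blocks will use $O(\gamma n')$ vertices of $W$.
Call a vertex of $W$ {\em available} if it is unused and has at most $\epsilon n'$ non-neighbors in $W$ outside its own part.
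By (W2), all but $O(\gamma n')$ vertices of $W$ are available at any time.
Extend a vertex $u\in U$ by available vertices to a clique with $p-q$ vertices in $B$ and one vertex in each $A_i$, choosing those in $B$ first.
By (W1) and (P2$'$), a step in $B$ offers at least
$$
\rho m'-(p-q-1)m'-2\mu n'-O(\gamma n')\ge\theta m'/2
$$
choices, and a step in $A_i$ offers at least $\mu n'/3-O(\gamma n')$ choices. So $u$ has at least $(\mu n'/4)^{p-1}$ extensions,
and a constant fraction of them give cliques with the same orientation.
By convexity there are $s_1$ and $d>0$, depending only on $\mu$ and $H$, with the following property. Among any $s_1$ uncovered vertices of $U$ in one part,
some $N$ have $dn'^{\,p-1}$ extensions in common, all with the same orientation. Lemma \ref{l22} then gives a standard block with one class among these $N$ vertices.
We may therefore continue until fewer than $s_1$ vertices of $U$ remain in each part.

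The unused vertices of $U\cup W$ form a balanced set. Discarding $O(s_1)$ of them leaves a balanced set $W'\subseteq W$ of size $(1-O(\gamma))n'$.
We check that Lemma \ref{l25} applies to $G[W']$, again with $\alpha=\epsilon$ and $\beta=\sqrt\gamma$.
Condition (i) follows from (W2). Condition (ii) follows from (W1), which shows that each vertex has at most $m'+O(\xi n')$ non-neighbors in $B\cap W$.

If (iii) fails, then some $X\subseteq B\cap W'$ with $|X|\ge(1-2\mu)m'$ spans fewer than $\mu n'^2$ edges. Choose $v\in X$ with $O(\mu n')$ neighbors in $X$,
and let $Y$ be the set of its non-neighbors in $B$. Then $Y\cap W$ contains all but $O(\mu n')$ vertices of $X$. By (W1) we have $|Y|\ge(1-\eta)m$,
so (P3) and (W1) give $e(Y\cap W)\ge\eta n'^2/2$. On the other hand, $|Y\cap W|\le m'+O(\xi n')$, so only $O(\mu n')$ vertices of $Y\cap W$ lie outside $X$.
Hence $e(Y\cap W)=O(\mu n'^2)$, which is impossible because $\mu\ll\eta$.

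Lemma \ref{l25} now covers all but $\xi n'$ vertices of $W'$. Altogether we have missed at most $\xi n'+O(s_1)<\gamma n'\le|U|$ vertices of $U\cup W$.
This proves the claim, and with it Theorem \ref{t31}. \npf

\section{Lower bounds}
We begin with the constructions for Theorems \ref{t1}, \ref{t2} and \ref{t3}. Let $n$ be large.

{\em Space.} If $0<y<\theta$, then $p-1+y$ is not admissible, so $(1,\ldots,1,y)$ lies outside the cone of some tournament on $\{1,\ldots,p\}$.
One tournament $R$ serves for values of $y$ arbitrarily close to $\theta$. Its cone is convex and contains $(1,\ldots,1,\theta)$,
so $R$ serves for all $y<\theta$. Blow up $R$ with $p-1$ classes of size $a$ and a last class of size $n-(p-1)a$.
For $a=\lfloor n/\sigma\rfloor+1$ the last class is smaller than $\theta a$. So there is no $H$-factor, although the minimum degree is
$n-a\ge(1-1/\sigma)n-1$. For $a=\lfloor n/\rho\rfloor$, where $p-1<\rho<\sigma$ is fixed, the distance from the vector of class sizes to the cone is linear in $n$.
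So there is no almost $H$-factor, although the minimum degree is at least $(1-1/\rho)n$. This finishes the proof of Theorem \ref{t1}.

{\em Divisibility.} Suppose that $\lambda\ge2$, and take a tournament of order $\lambda$ whose lattice misses $e_u-e_v$.
Let ${\bf b}$ be an integer vector with sum $n$ whose coordinates are as equal as possible. One of ${\bf b}$ and ${\bf b}+e_u-e_v$ is outside the lattice.
The corresponding blow-up has no $H$-factor and has minimum degree at least $(1-1/\lambda)n-2$.

{\em Covering.} Take the oriented graph from the definition of $\kappa$. Keep $v$ as a single vertex, and blow up the others as equally as possible,
to reach order $n$. No copy of $H$ contains $v$, and the minimum degree is at least $(1-1/\kappa)n-2$.

Together, these examples show that $\delta(H,n)>(1-1/\chi^*)n-2$. To evaluate the parameters we use the following lemma.

\begin{lemma}\label{l41}
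If $H$ has a surjective homomorphism onto $TT_k$, then $\lambda,\kappa\le4f(k-1)-1$.
\end{lemma}
\pf
Let $u,w$ be consecutive vertices of a $TT_{k+1}$. One of the $k$ classes of $H$ can be divided between $u$ and $w$ in any way,
with the other classes sent to the other vertices. So all differences $e_u-e_w$ within a $TT_{k+1}$ lie in the lattice, and each vertex of a $TT_{k+1}$
receives load $1$ from some homomorphism. A vertex adjacent to $2f(k)-1$ vertices of a tournament lies in a $TT_{k+1}$.
Hence $\kappa\le2f(k)-1\le4f(k-1)-1$.

Suppose that the lattice of a tournament of order at least $4f(k-1)$ misses some $e_u-e_v$. Then its vertices split into nonempty sets $X,Y$ such that
no $TT_{k+1}$ meets both. Let $u\to w$ be an edge between $X$ and $Y$, in either direction. Neither $N^+(u)\cap N^+(w)$ nor $N^+(u)\cap N^-(w)$ contains a $TT_{k-1}$.
So $u$ has out-degree at most $2f(k-1)-1$, and similarly $w$ has in-degree at most $2f(k-1)-1$.
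It follows that no vertex is the tail of one edge between $X$ and $Y$ and the head of another. Thus all these edges point the same way.
But the larger of $X,Y$ has at least $2f(k-1)\ge f(k)$ vertices, so it contains a $TT_k$. Any vertex of the other set extends it to a $TT_{k+1}$, a contradiction. \npf

\noindent{\bf Proof of Proposition \ref{p4}:}\,
(i) Reversing all edges if necessary, assume that $b\le a$. Only sinks of $H$ can be mapped to the last vertex of a transitive tournament,
so every vector in its cone has at most a fraction $b/h$ of its mass there. Hence $\sigma\ge h/b$.
Conversely, let ${\bf b}$ be an $(h/b)$-bottle vector on a tournament, and let $w$ be a weight function that has nonnegative product with every load.
Let $w_1\le w_2$ be its two smallest values. Mapping $H$ onto the edge between the corresponding vertices shows that $bw_1+aw_2\ge0$.
The coordinates of ${\bf b}$ are at most $1$, so ${\bf b}\cdot w\ge w_1+(h/b-1)w_2=(bw_1+aw_2)/b\ge0$. By Farkas' lemma ${\bf b}$ lies in the cone, and so $\sigma=h/b$.

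Lemma \ref{l41} gives $\lambda,\kappa\le3$. If $H$ is connected, then its loads on a cyclic triangle are the three cyclic shifts of $(a,b,0)$.
They generate a lattice of index $a^3+b^3$ in $\mathbb Z^3$. If this lattice contained all $e_u-e_v$, its index would be $a+b$, which forces $a=b=1$.
So $\lambda=3$ when $h\ge3$.

(ii) Under a homomorphism of $TT(j,k)$, every transversal of the classes is mapped onto a $TT_k$. Averaging over the transversals shows that
$TT(j,k)$ and $TT_k$ give the same cones. Hence $\sigma(TT(j,k))=\sigma(TT_k)$. By Theorem \ref{t1} and the almost factor thresholds found in \cite{Yu,DLMT},
this equals $2,6,12$ for $k=2,3,4$.

Take two $TT_k$-free tournaments $X,Y$ of order $f(k)-1$ and a vertex $v$. Direct all edges from $v$ to $X$, from $X$ to $Y$, and from $Y$ to $v$.
Then $v$ lies in no $TT_{k+1}$. If a class of $TT(j,k)$ had both $v$ and another vertex in its image, then $v$ would lie in one.
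So every load is $0$ or $j$ at $v$, and therefore $\lambda\ge2f(k)-1$. For $k=2,3,4$ this matches the bound in Lemma \ref{l41}, and equals $3,7,15$. \npf

\noindent{\bf Proof of Proposition \ref{p5}:}\,
Let $d=\lfloor\alpha\sqrt n\rfloor$ for a small constant $\alpha>0$, and let $m=\lfloor(n-d)/3\rfloor$. Take a vertex $v$ and sets $X,Y,Z$ with
$|Y|=|Z|=m$ and $|X|=n-1-2m\le m+d+2$. Insert all edges from $X$ to $Y\cup Z$, from $Y$ to $Z$, from $Z$ to $v$, and from $v$ to $X$.
Inside $X$ place a $C_4$-free graph of minimum degree at least $d+2$, oriented arbitrarily. For example, join two elements of $\mathbb Z_{|X|}$ if their sum lies in a fixed Sidon set
of size $\Omega(\sqrt n)$. Every vertex has at most $m+1$ non-neighbors, so the minimum degree is at least $2n/3+d/3-1$.

Suppose that $v$ lies in a copy of $TT(j,2)$. It is not a sink, because the sources would lie in $Z$, whose only out-neighbor is $v$.
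If it is a source, then the sinks lie in $X$, and hence so do the other $j-1\ge2$ sources. This gives a $C_4$ inside $X$, a contradiction. \npf

\section{Exact factors}
We prove the upper bounds of Theorems \ref{t2} and \ref{t3} together. If $H=TT_k$, let $t$ be a large constant.
Otherwise let $t=n^{1-c}$, where $0<c<c_0$ is small. Let $n$ be large and divisible by $h$, and let $G$ be an oriented graph of order $n$ with
$\delta(G)\ge(1-1/\chi^*)n+t$. Put $r=\lfloor\chi^*\rfloor$. Any $r$ vertices have at least $rt$ common neighbors, and $r+1>\max\{\lambda,\kappa\}$.

We call a vertex set {\em tileable} if it induces an oriented graph with an $H$-factor.
An $(h-1)$-set $S$ {\em completes} a vertex $v\notin S$ if $S\cup\{v\}$ is tileable.

\begin{lemma}\label{l51}
Every vertex is completed by at least a fraction $\pi$ of all $(h-1)$-sets, where $\pi=n^{-O(c)}$ in general,
and $\pi>0$ depends only on $k$ if $H=TT_k$.
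\end{lemma}
\pf
Given $v$, choose $u_1,\ldots,u_r$ that form a clique with $v$, and then a common neighbor $u_{r+1}\ne v$ of $u_1,\ldots,u_r$.
There are at least $(t-1)^{r+1}$ choices. Since $r+1>\kappa$, each resulting oriented graph receives a homomorphism from $H$ with load $1$ at $v$.
Keep the most frequent orientation. Lemma \ref{l22} gives $n^{(r+1)h-O(c)}$ ways to blow up $u_1,\ldots,u_{r+1}$ into classes of size $h$.
Each blow-up contains a set that completes $v$, and each such set lies in $O(n^{(r+1)h-h+1})$ blow-ups. The first assertion follows.

Now let $H=TT_k$. Any $p-1$ vertices have at least $\theta n/\sigma$ common neighbors, so $v$ lies in $\Omega(n^{p-1})$ cliques of order $p$.
As $p$ is admissible, the all-ones vector lies in the cone of each such clique. So the clique contains a $TT_k$ through $v$.
A given $TT_k$ lies in $O(n^{p-k})$ of these cliques. \npf

\begin{lemma}\label{l52}
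There is a constant $K=K(H)$ with the following property. For any distinct vertices $x,y$ and any set $W$ of at most $t/2$ vertices,
there is a set $L$ of at most $K$ vertices, disjoint from $W\cup\{x,y\}$, such that $L\cup\{x\}$ and $L\cup\{y\}$ are both tileable.
\end{lemma}
\pf
If $r=1$, then $\lambda=1$, so $H$ has two different homomorphisms to a single edge. This is possible only if $H$ has an isolated vertex.
The graph $G-(W\cup\{x,y\})$ has $\Omega(n^2)$ edges, so by Lemma \ref{l22} it contains a copy of $H$. Let $L$ be this copy without one isolated vertex.

Assume that $r\ge2$. A {\em configuration} consists of $r+3$ distinct vertices outside $W\cup\{x,y\}$, chosen as follows.
First choose a clique $Q$ of order $r-1$ among the common neighbors of $x$ and $y$. Then choose $a$ adjacent to all of $Q\cup\{x\}$,
and $a'$ adjacent to all of $Q\cup\{a\}$. Choose $b,b'$ in the same way, with $y$ in place of $x$.
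Each step asks for a common neighbor of at most $r$ vertices, so it offers at least $t$ choices.
The {\em type} of a configuration records the directions of all the edges that we required.

Let $F$ be the union of the tournaments on $Q\cup\{a,a'\}$ and $Q\cup\{b,b'\}$. Both have order $r+1>\lambda$, and they intersect.
So the lattice of $F$ contains every integer vector with sum zero. Since $r+1>\kappa$, some homomorphism sends one vertex of $H$ to $x$ and the rest into $F$.
Let ${\bf v}_x$ be its load on $F$, and define ${\bf v}_y$ likewise. Then ${\bf v}_x-{\bf v}_y$ lies in the lattice, which means that
\begin{equation}\label{e1}
{\bf v}_x+\sum_i{\bf f}_i={\bf v}_y+\sum_j{\bf g}_j
\end{equation}
for some loads ${\bf f}_i,{\bf g}_j$ of homomorphisms to $F$. Fix one such identity for each of the finitely many types.
Let $N_2$ bound the sum of the coordinates on either side.

Suppose that $H$ is not a transitive tournament. There are $\Omega(t^{r+3})$ configurations of one type. As $c$ is small, Lemma \ref{l22} gives a blow-up of $F$ with classes of size $N_2$,
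all of whose transversals are configurations of this type. Let $L$ meet each class in the number of vertices given by (\ref{e1}).
The left side of (\ref{e1}) describes an $H$-factor of $L\cup\{x\}$, and the right side describes one of $L\cup\{y\}$.

Now let $H=TT_k$. Here $t$ is a constant, and we cannot expect a blow-up. Call two vertices {\em related} if at least a fraction $\pi^2/5$ of all $(k-1)$-sets
complete both. By Lemma \ref{l51} and inclusion-exclusion, any $\lceil2/\pi\rceil$ vertices include a related pair.
Taking $t$ large, we can choose any prescribed constant number of disjoint configurations. Keep those of the most frequent type, and apply Ramsey's theorem
to each of the $r+3$ positions in turn. We obtain $2N_2$ disjoint configurations of one type, in which any two vertices that occupy the same position are related.

Every term of (\ref{e1}) is now the indicator vector of a set of positions. Realize each term in a configuration of its own.
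Let $X$ be the union of the vertex sets that come from the left side, and let $Y$ be the union of those from the right side.
Then $X\cup\{x\}$ and $Y\cup\{y\}$ are tileable. By (\ref{e1}) there is a bijection $u\mapsto u'$ from $X$ to $Y$ that preserves positions.
For each $u\in X$ choose a set $S_u$ that completes both $u$ and $u'$. Since $n$ is large, these sets can be taken disjoint from each other and from $W\cup X\cup Y\cup\{x,y\}$.
Put $L=X\cup Y\cup\bigcup_uS_u$. The set $L\cup\{x\}$ splits into the tileable sets $X\cup\{x\}$ and $S_u\cup\{u'\}$.
The set $L\cup\{y\}$ splits into the tileable sets $Y\cup\{y\}$ and $S_u\cup\{u\}$. Finally, $|L|\le(k+1)N_2$. \npf

An {\em absorber} for an $h$-set $S$ is a set $A$ disjoint from $S$ such that $A$ and $A\cup S$ are both tileable.
Every $S=\{x_1,\ldots,x_h\}$ has an absorber of size at most $h(K+1)$ that avoids any given set $W$ of at most $t/4$ vertices.
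Indeed, Lemma \ref{l52} provides in particular a copy of $H$ outside $W\cup S$, say on $y_1,\ldots,y_h$. Apply the lemma to each pair $x_i,y_i$,
avoiding all vertices used so far, to get disjoint sets $L_i$. Then $A=\bigcup_i(L_i\cup\{y_i\})$ is tileable.
So is $A\cup S$, which splits into $\{y_1,\ldots,y_h\}$ and the sets $L_i\cup\{x_i\}$.

\medskip\noindent{\bf Proof of Theorems \ref{t2} and \ref{t3}:}\,
Let $s\ge1$ be as in Theorem \ref{t31}. Choose $(h-1)$-sets $S_1,\ldots,S_z$ uniformly and independently. Call a vertex {\em good} if at least $h^2s$ of them complete it.
If $H$ is not a transitive tournament, take $z=\lceil\pi^{-1}\log^2n\rceil=n^{O(c)}$. By Lemma \ref{l51} and Chernoff's inequality, with high probability the sets are disjoint
and all vertices are good. If $H=TT_k$, take $z$ to be a large constant that depends only on $k$. By Lemma \ref{l51} and Markov's inequality, with positive probability
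the sets are disjoint and all but at most $\pi n/(4h^2)$ vertices are good. Fix such a choice, and put $Z=\bigcup_iS_i$.

For every $h$-subset of $Z$ choose an absorber, so that the absorbers are disjoint from each other and from $Z$. Together with $Z$ they contain $O(z^h)$ vertices.
This is at most $t/4$, provided that $c$ is small or, for $H=TT_k$, that the constant $t$ is large. So the choice is possible.
Let $G'$ be the oriented graph on the remaining $n'$ vertices. Each of its vertices has at most $n/\sigma-t\le n'/\sigma-t/2$ non-neighbors.
By Theorem \ref{t31}, $G'$ has an $H$-tiling ${\cal T}$ that misses at most $s$ vertices.

We next arrange that all missed vertices are good. This is an issue only for $H=TT_k$. Treat the missed vertices $u$ that are not good one at a time.
Call a tile of ${\cal T}$ {\em clean} if all its vertices are good and it has not yet been touched. At most $\pi n/(4h)+O(t+s)\le\pi n/(2h)$ vertices of $G$ lie outside clean tiles,
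and less than a fraction $\pi$ of the $(h-1)$-sets meet these vertices. So some set $S$ that completes $u$ lies entirely within clean tiles.
Replace the tiles that meet $S$ by a tile on $S\cup\{u\}$. In the end, at most $h^2s$ vertices of $G'$ are missed, and all of them are good.

Cover each of them with a different set $S_i$ that completes it. Everything outside the unused part of $Z$ is now tileable, so the size of this part is divisible by $h$.
Divide it into $h$-sets, and tile each of them together with its absorber. Tile the other absorbers on their own. The result is an $H$-factor of $G$.
The lower bounds were proved in Section 4. \npf

\section{Concluding remarks and open problems}
\begin{itemize}
\item
The thresholds of each $H$ are now the outcome of a finite computation, but that computation is large. A closed formula for $TT_k$ is probably out of reach for the moment.
By \cite{DLMT} we have $f(k)-1<\sigma(TT_k)\le2kf(k-1)$, so such a formula would determine $f(k)$ up to a factor of order $k$.
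The first unknown value is $\sigma(TT_5)$, which lies between $20$ and $60$ by the bounds in \cite{DLMT}.

\item
If $r\ge\sigma(TT_k)$, then every vertex of a tournament of order $r$ lies in a $TT_k$. Hence $\kappa(TT_k)<\sigma(TT_k)$.
So the two thresholds of $TT_k$ are asymptotically different if and only if $\lambda(TT_k)>\sigma(TT_k)$, that is, if and only if the lattice of some tournament of order greater than
$\sigma(TT_k)$ misses a vector $e_u-e_v$. Yuster's conjecture fails for $k=4$ \cite{DLMT}. For each $k\ge5$ it is reduced to this finite question, which we have not decided.

\item
Koml\'os \cite{Ko} also found the minimum degree that forces an $H$-tiling covering a given fraction $x$ of the vertices.
Since we allow isolated vertices, Theorem \ref{t1} contains the oriented version for rational $x$. One applies it to a union of disjoint copies of $H$ and isolated vertices,
in which the copies make up a fraction $x$ of the vertices.

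\item
For which $H$ is the error term in Theorem \ref{t2} bounded? The construction for Proposition \ref{p5} suggests that in general it depends on bipartite Tur\'an numbers.
For $TT_k$ one may hope for an exact result. In particular, does $\delta(G)\ge11n/12$ force a $TT_4$-factor for all large $n$ divisible by $4$?
\end{itemize}

\end{document}
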